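\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{Categoricity in Positive Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the categoricity theorem of Morley and Shelah for the positively
closed models of an h-universal theory. The theorem holds in languages smaller
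than the continuum, and it fails in languages of size continuum. In the latter
case we find all possible categoricity spectra: the first categoricity cardinal
above the continuum can be any cardinal at which a sentence of
$L_{\cc^+,\omega}$ stops having models, and no other. The failure occurs
already for the existentially closed models of a universal theory. We also give
a countable universal theory whose number of existentially closed models drops
from one uncountable cardinal to the next, although it has arbitrarily large
ones.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Seg}, Segel carries Hrushovski's definability patterns \cite{Hru} over
to positive logic, where one studies the positively closed (pc) models of an
h-universal (hu) theory. The invariants he obtains, the cores, are models of
\emph{bounded} theories. They are compact structures, often infinite, with no
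proper pc extension. Such structures are a basic new feature of positive logic.
In first order logic they are finite, and in continuous logic a model contains
every point of a compact definable set. A pc model, on the other hand, may keep
some points of a compact set and leave out others, as in the doubled interval of
\cite[Section 2]{Seg}.

Behind this work lies a general question: which theorems of model theory survive
this extra freedom? The traditional test is to count models. For a complete
first order theory $T$ with infinite models there are three classical facts:
\begin{enumerate}
\item \textbf{Morley's Theorem:} If $T$ is countable and categorical in one
uncountable cardinal, it is categorical in all of them \cite{Mor}.
\item \textbf{Shelah's Theorem:} In any language, categoricity in one
$\lambda>|T|$ implies categoricity in every $\lambda>|T|$ \cite{Sh74}.
\item \textbf{Monotonicity:} If $T$ is countable, the number of its models of
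cardinality $\lambda$ is a non-decreasing function of $\lambda>\aleph_0$
\cite[Chapter XIII]{Sh90}.
\end{enumerate}

We show that (2) and (3) are false in positive logic, and we locate the exact
size of language at which (2) first breaks down. Write $\cc=2^{\aleph_0}$. We
begin with what remains true.

\begin{thmA}
Let $T$ be an irreducible unbounded hu theory which is categorical in some
$\lambda>|T|$. Then $T$ is categorical in every $\mu\geq\lambda$. If $|T|<\cc$,
then $T$ is categorical in every $\mu>|T|$.
\end{thmA}

So the categoricity cardinals above $|T|$ form an end segment, and the question
is where it starts. Our main result is that for $|T|=\cc$ the compactness of
positive logic gives no more control over this than one has in infinitary logic.

\begin{thmB}
The following are equivalent for a cardinal $\theta>\cc$.
\begin{enumerate}
\item Some irreducible unbounded hu theory $T$ with $|T|=\cc$ is categorical in
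a cardinal $\lambda>\cc$ exactly when $\lambda\geq\theta$.
\item There is such a theory which is moreover Hausdorff and Robinson.
\item Some sentence of $L_{\cc^+,\omega}$ has a model of cardinality
$\lambda>\cc$ exactly when $\lambda<\theta$.
\end{enumerate}
\end{thmB}

These cardinals are cofinal in the Hanf number of $L_{\cc^+,\omega}$. By the
familiar examples of \cite{Mor2}, they include $\beth_\alpha^+$ for all
$1\leq\alpha<\cc^+$. Together, the two theorems give:

\begin{cor*}
Shelah's theorem holds for all irreducible unbounded hu theories of size
$\aleph_1$ if and only if the continuum hypothesis fails.
\end{cor*}

The failure does not come from the lack of negation of atomic formulas. It
occurs in the oldest instance of positive logic, the existentially closed (ec)
models of an ordinary universal theory.

\begin{thmC}
For every $n\geq1$ there are one-sorted universal theories $T_n$ and $T_n^*$,
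with joint embedding and arbitrarily large ec models, such that:
\begin{enumerate}
\item $|T_n^*|=\cc$, and for $\lambda\geq\cc$ it has a unique ec model of
cardinality $\lambda$ if and only if $\lambda>\beth_n$.
\item $T_n$ is countable. It has $2^\lambda$ ec models of cardinality $\lambda$
for $\aleph_0\leq\lambda\leq\beth_n$, and at most $\beth_2$ for
$\lambda>\beth_n$.
\end{enumerate}
\end{thmC}

Thus categoricity for ec models does not transfer down to $|T|^+$, nor to
$2^{|T|}$, nor to any finitely iterated power of $|T|$. Taking $n=2$ in the
second part refutes monotonicity.

The classification theory of ec models was begun by Shelah in \cite{Sh75}, and
he returns to the transfer problem in \cite[Section 6]{Sh00}.\footnote{We recall
that the countable case is treated in \cite{Sh75}, and that transfer among the
cardinals $\geq2^{|T|}$ is conjectured in \cite{Sh00}. We quote both from
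memory, and no proof below depends on either.} For complete metric models,
Morley's theorem was proved by Ben Yaacov \cite{BY05} and by Shelah and
Usvyatsov \cite{SU}. In homogeneous model theory, categoricity is known to
transfer upwards, and downwards as far as a Hanf number \cite{Sh70,Vas}.
Theorem A adapts these classical methods, and we claim no novelty for its
countable case. The main contribution is the construction behind Theorems B and
C, which shows that in positive logic the Hanf number cannot be avoided.

Here is the idea. Over every tuple of a model we place a fibre which maps to the
Cantor set, and we call the image of a point its colour. A pc model must contain
a point of each fibre, but it is free to choose the colour. So the model colours
its own tuples. We arrange that a forbidden configuration of colours produces an
element of one special colour $\one$, and that such an element in turn produces
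all colours in all fibres. A model which is too large to avoid the forbidden
configurations is then determined by its cardinality. The delicate point is to
show that no other positive formula produces the colour $\one$.

Section \ref{sec:prelim} collects background. Section \ref{sec:transfer} proves
Theorem A and one direction of Theorem B. Section \ref{sec:schemes}, which can
be read independently of Section \ref{sec:transfer}, contains the construction.
In the appendix we pass to universal theories and deduce Theorem C.

\section{Positive Logic --- Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

We use the terminology of \cite[Section 2]{Seg}. Languages may be many-sorted,
and $|T|$ is $\aleph_0$ plus the number of sorts and symbols.

\begin{defn}
A formula is \textbf{positive} if it is built from atomic formulas using
$\wedge,\vee,\exists$. An \textbf{hu theory} consists of negations of positive
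sentences. It is \textbf{irreducible} if it is the full hu theory of some
structure.

We say that $M$ \textbf{continues} into $N$ if there is a homomorphism $M\to N$.
A homomorphism is an \textbf{immersion} if it also reflects positive formulas. A
model of $T$ is \textbf{pc} if all its homomorphisms to models of $T$ are
immersions.

$T$ is \textbf{unbounded} if it has arbitrarily large pc models, and
\textbf{categorical} in $\lambda$ if it has exactly one pc model of cardinality
$\lambda$, up to isomorphism.
\end{defn}

By $\tp(a/A)$ we mean the positive type of a tuple in a pc model. Such types are
maximal. The set of types of finite tuples over $A$ is $S(A)$. We call $T$
\textbf{$\mu$-stable} if $|S(A)|\leq\mu$ whenever $|A|\leq\mu$. A pc model is
\textbf{$\mu$-saturated} if it realizes all types over its subsets of size
$<\mu$, and \textbf{saturated} if this holds with $\mu$ its own cardinality. It
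suffices to check types in one variable. A partial map is \textbf{elementary} if
it preserves types.

$T$ is \textbf{Robinson} if types over $\emptyset$ are determined by their
quantifier free parts. It is \textbf{Hausdorff} if for any two distinct types
$p,q$ over $\emptyset$ in the same variables there are positive $\varphi\notin p$
and $\psi\notin q$ such that $\varphi\vee\psi$ holds everywhere in every pc
model.

\begin{fact}[see \cite{BY03,PY}]\label{fact:basic}
Let $T$ be an irreducible hu theory.
\begin{enumerate}
\item A model of $T$ is pc if and only if, whenever a positive $\varphi$ fails
at a tuple, some positive $\psi$ with $T\vdash\neg\exists x(\varphi\wedge\psi)$
holds there. Hence a structure which immerses into a pc model is pc, and so is a
directed union of pc models.
\item There is a monster model $\UU$. It is pc and embeds all small pc models.
It realizes every small finitely satisfiable set of positive formulas with
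parameters, and elementary maps between its small subsets extend to
automorphisms.
\item A subset $M$ of a pc model $N$ is a pc model if every positive formula in
one variable over $M$ which has a solution in $N$ has one in $M$. In particular,
the downward L\"owenheim--Skolem theorem holds in cardinalities $\geq|T|$.
\item Saturated pc models of the same cardinality are isomorphic.
\end{enumerate}
\end{fact}

\subsection{Recognizing pc Models}

\begin{lem}\label{lem:recognize}
Let $\mathcal K$ be a nonempty class of structures which all have the same hu
theory $T$. Assume that every homomorphism between members of $\mathcal K$ is an
immersion, and that every ultrapower of a member continues into a member. Then
the pc models of $T$ are exactly the structures which immerse into a member of
$\mathcal K$.
\end{lem}

\begin{proof}
By compactness, any model of $T$ continues into an ultrapower of a member
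\cite[Proposition 4.4]{Seg}, hence into a member. So every pc model immerses
into a member.

Conversely, let $M\in\mathcal K$ and let $g:M\to N\vDash T$ be a homomorphism.
Continue $N$ into a member. The composite is an immersion, and therefore so is
$g$. Thus the members are pc, and Fact \ref{fact:basic}(1) finishes the proof.
\end{proof}

\subsection{Ehrenfeucht--Mostowski Models}

\begin{fact}[Morley \cite{Mor2}]\label{fact:EM}
Let $\mathcal N$ be a class of structures in some language, with arbitrarily
large members. One can assign to each linear order $J$ a structure $\EM(J)$,
generated by distinct elements $(a_j)_{j\in J}$, so that order embeddings
$J\to J'$ induce embeddings $\EM(J)\to\EM(J')$, and $\EM(J)$ embeds into a
member of $\mathcal N$ whenever $J$ is finite.
\end{fact}

We apply this to pc models expanded by Skolem functions for all positive
formulas. By Fact \ref{fact:basic}, every subset of $\EM(J)$ closed under the
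Skolem functions is then a pc model. In particular, all the embeddings in Fact
\ref{fact:EM} preserve types.

\section{Transfer of Categoricity}\label{sec:transfer}

In this section $T$ is irreducible and unbounded, $\kappa=|T|$, and $T$ is
categorical in $\lambda>\kappa$. ``Model'' means pc model, and we work in $\UU$.
Fix $\EM$ as above. Any set of size $\leq\lambda$ lies in a model of cardinality
$\lambda$, which we may identify with $\EM(\lambda)$.

\subsection{Stability}

\begin{lem}\label{lem:codes}
There is a family of types $q_e\in S(\EM(\lambda))$, where each index $e$ has a
finite \textbf{support} contained in $\lambda$, with the following properties.
At most $\kappa$ indices have a given support. For every $J\subseteq\lambda$ and
every finite tuple $b$ in $\EM(\lambda)$, there is $e$ with support in $J$ such
that $\tp(b/\EM(J))\subseteq q_e$.

Consequently, $T$ is $\kappa$-stable.
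\end{lem}

\begin{proof}
Form an order $\lambda'$ by inserting a copy of $\omega$ immediately before each
element of $\lambda$, and one more copy at the end. An index $e$ consists of a
tuple of terms $\tau$ and an increasing tuple $j_1,\dots,j_n$ from $\lambda'$.
Its support is the set of $\alpha<\lambda$ such that some $j_i$ equals $\alpha$
or lies in the copy inserted before $\alpha$. Let $q_e$ be the type of
$\tau(a_{j_1},\dots,a_{j_n})\in\EM(\lambda')$ over $\EM(\lambda)$.

Suppose $b=\tau(a_{j_1},\dots,a_{j_n})$ with $j_1<\dots<j_n<\lambda$. Keeping
their order, move each $j_i\notin J$ into the copy just before the next element
of $J$, or into the last copy if there is no such element. This does not change
the order type of the tuple over $J$, so it gives the required index.

If some set of size $\leq\kappa$ had $\kappa^+$ types, we could place it in
$\EM(\lambda)$ together with realizations of them. The set lies in $\EM(J)$ for
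some $J$ of size $\leq\kappa$, and only $\kappa$ indices have support in $J$.
This is a contradiction.
\end{proof}

\begin{defn}
A type $p\in S(B)$ \textbf{splits} over $A\subseteq B$ if there are finite
tuples $b,c$ in $B$ with the same type over $A$, and a positive $\varphi$, such
that $\varphi(x,b)\in p$ and $\varphi(x,c)\notin p$.

A consistent set of positive formulas over $B$ is \textbf{isolating} over $B$ if
all its realizations have the same type over $B$.
\end{defn}

Let $\mu_0$ be the least cardinal with $2^{\mu_0}>\kappa$. Then
$\aleph_0\leq\mu_0\leq\kappa$, and the tree $2^{<\mu_0}$ has at most $\kappa$
nodes. Note that $\mu_0=\aleph_0$ when $\kappa<\cc$.

\begin{lem}\label{lem:trees}
Let $B$ be a set.
\begin{enumerate}
\item Every $p\in S(B)$ does not split over some subset of $B$ of size $<\mu_0$.
\item Every consistent positive formula over $B$ belongs to an isolating set
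over $B$ of size $<\mu_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise, choose for $i<\mu_0$ witnesses $b_i,c_i,\varphi_i$ that $p$
splits over $B_i=\bigcup_{j<i}b_jc_j$. We define elementary maps $g_\eta$ with
domain $B_i$, for $\eta\in2^i$ and $i\leq\mu_0$, taking unions at limits. Let
$g_{\eta0}$ be any extension of $g_\eta$. Since $b_i$ and $c_i$ have the same
type over $B_i$, there is an extension $g_{\eta1}$ with
$g_{\eta1}(c_i)=g_{\eta0}(b_i)$.

The types $g_\eta(p|B_{\mu_0})$, for $\eta\in2^{\mu_0}$, are pairwise
incompatible, and together they use at most $\kappa$ parameters. This contradicts
$\kappa$-stability.

(2) A consistent set which is not isolating can be extended consistently by
either of two contradictory positive formulas, by Fact \ref{fact:basic}(1). So
if (2) fails we can build a binary tree of consistent sets of height $\mu_0$,
using compactness at limits. Again this gives $2^{\mu_0}$ types over at most
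$\kappa$ parameters.
\end{proof}

The next lemma is a simple case of an idea of Shelah and Villaveces \cite{SV}.

\begin{lem}\label{lem:chain}
Let $\sigma\leq\kappa$ be an infinite regular cardinal, and let
$(N_i)_{i<\sigma}$ be an increasing chain of $\kappa^+$-saturated models. Then
every $q\in S(\bigcup_iN_i)$ does not split over some $N_i$.
\end{lem}

\begin{proof}
Assume that $q$ splits over every $N_i$. By $\kappa$-stability there is a
continuous increasing chain $(A_\alpha)_{\alpha<\kappa^+}$ of sets of size
$\kappa$ such that $A_{\alpha+1}$ realizes all types over $A_\alpha$.

Fix $\delta<\kappa^+$ of cofinality $\sigma$, with a cofinal sequence
$(\alpha_i)_{i<\sigma}$. We build an elementary map $g$ from a subset of
$\bigcup_iN_i$ onto $A_\delta$ in $\sigma$ steps. Before step $i$, the domain
lies in some $N_j$ and the range lies in some $A_\alpha$ with $\alpha<\delta$.
At limit steps this holds because $\sigma$ is regular. Using the saturation of
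$N_j$, extend the map so that its range contains $A_{\alpha_i}$ and its domain
is still inside $N_j$. Then add to the domain two finite tuples witnessing that
$q$ splits over $N_j$. Their images can be chosen in some $A_\beta$ with
$\beta<\delta$.

Transporting $q$ by $g$ gives a type $p_\delta\in S(A_\delta)$ which splits over
$A_\alpha$ for every $\alpha<\delta$.

Now place all the $A_\alpha$, and a realization of each $p_\delta$, in
$\EM(\lambda)$. Choose a continuous increasing chain of sets
$J_\alpha\subseteq\lambda$ of size $\leq\kappa$ with
$A_\alpha\subseteq\EM(J_\alpha)$. By Lemma \ref{lem:codes}, $p_\delta\subseteq
q_e$ for some $e$ with support in $J_\delta$. The support is finite, so it lies
in $J_\alpha$ for some $\alpha<\delta$. By Fodor's lemma and the pigeonhole
principle, a single $e$ serves for unboundedly many $\delta$. The restriction of
$q_e$ to $\bigcup_\alpha A_\alpha$ then splits over every $A_\alpha$,
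contradicting Lemma \ref{lem:trees}(1).
\end{proof}

\begin{prop}\label{prop:stable}
$T$ is $\mu$-stable for every $\mu\geq\kappa$, and every model of cardinality
$\geq\lambda$ is $\kappa^+$-saturated.
\end{prop}

\begin{proof}
We use induction on $\mu>\kappa$. Let $|A|\leq\mu$ and $\sigma=\cf\mu$. By
stability below $\mu$, we can cover $A$ by an increasing chain
$(N_i)_{i<\sigma}$ of models of cardinality $<\mu$, where $N_{i+1}$ realizes all
types over $N_i$. If $\sigma\leq\kappa$ then $\mu>\kappa^+$, and we may take the
$N_i$ to be $\kappa^+$-saturated.

A type $q$ over the union does not split over some $N_i$. This follows from
Lemma \ref{lem:trees} if $\sigma>\kappa$, and from Lemma \ref{lem:chain}
otherwise. Then $q$ is determined by $i$ and $q|N_{i+1}$, so there are at most
$\mu$ such types.

By $\lambda$-stability, a chain of length $\kappa^+$ produces a
$\kappa^+$-saturated model of cardinality $\lambda$. So all models of
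cardinality $\lambda$ are $\kappa^+$-saturated. By L\"owenheim--Skolem, so are
all larger ones.
\end{proof}

\subsection{Saturation}

\begin{prop}\label{prop:saturated}
Let $M$ be a model with $|M|>\kappa$. If $\kappa<\cc$, or if $M$ is
$\kappa^+$-saturated, then $M$ is saturated.
\end{prop}

\begin{proof}
Put $\rho=\aleph_0$ in the first case and $\rho=\kappa^+$ in the second. In both
cases $\rho$ is regular, $\rho\geq\mu_0$, and
\begin{equation}\tag{$*$}
\text{every consistent set of fewer than $\rho$ positive formulas over $M$ is
realized in $M$.}
\end{equation}
Here any number of variables is allowed. Assume that $M$ omits a type
$p\in S(A)$ in one variable, where $A\subseteq M$ and $|A|<|M|$. Let
$\mu=|A|+\kappa$. Then $\rho\leq\mu<|M|$, since in the second case $|A|>\kappa$.

\emph{Step 1: $M$ contains a non-constant sequence $I$ of length $\mu^+$ which
is indiscernible over $A$.} By $\mu$-stability there is a continuous increasing
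chain $(A_\alpha)_{\alpha<\mu^+}$ of subsets of $M$ of size $\mu$, containing
$A$, such that every type over $A_\alpha$ realized in $M$ is realized in
$A_{\alpha+1}$. Pick $d_\alpha\in A_{\alpha+1}\setminus A_\alpha$, and let
$p_\alpha=\tp(d_\alpha/A_\alpha)$.

If $\cf\delta=\rho$, then $p_\delta$ does not split over some $A_\gamma$ with
$\gamma<\delta$. By Fodor's lemma and stability, there is a set $E$ of $\mu^+$
such ordinals $\delta$ on which both $\gamma$ and $p_\delta|A_{\gamma+1}$ are
constant. Every tuple in $M$ has the same type over $A_\gamma$ as some tuple in
$A_{\gamma+1}$, so the types $p_\delta$ for $\delta\in E$ form an increasing
chain. As they do not split over $A_\gamma$, induction on $n$ shows that all
increasing $n$-tuples from $(d_\delta)_{\delta\in E}$ have the same type over
$A_\gamma$.

\emph{Step 2: there are arbitrarily large models containing $A$ and omitting
$p$.} By compactness and maximality of types, $I$ extends to an arbitrarily long
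well-ordered sequence $I'$ which is indiscernible over $A$. Let $B=A\cup I'$. No
element of $B$ realizes $p$. By Lemma \ref{lem:trees}(2) and Fact
\ref{fact:basic}(3), there is a model $B\cup\{c_i\mid i<\beta\}$ in which each
$c_i$ realizes a set $\Pi_i$ of fewer than $\rho$ formulas which is isolating
over $B\cup\{c_j\mid j<i\}$. We show that no $c_i$ realizes $p$.

Define $W_i$ recursively as the union of $\{i\}$ and the sets $W_j$ for which
$j<i$ and $c_j$ is used as a parameter in $\Pi_i$. By regularity, $|W_i|<\rho$.
Let $\Pi$ be the union of the $\Pi_j$ for $j\in W_i$, with each $c_j$
represented by a variable $x_j$. This is a set of fewer than $\rho$ formulas
over $B$. By induction along $W_i$, using the homogeneity of $\UU$, every
realization of $\Pi$ has the same type over $B$ as $(c_j)_{j\in W_i}$.

The members of $I'$ occurring in $\Pi$ form a sequence of length $<\rho$. So
some automorphism $g$ of $\UU$ over $A$ moves them into $I$. By $(*)$, $g(\Pi)$
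is realized in $M$. The $i$-th coordinate of this realization has the same type
over $A$ as $c_i$, so $c_i$ does not realize $p$.

\emph{Step 3.} Apply Fact \ref{fact:EM} to the models of Step 2, expanded by
$\kappa$ Skolem functions and by constants for $A$. We get a model omitting $p$
which is generated by $A$ and a sequence $(a_j)_{j<\lambda}$. For each Skolem
term $\tau$ and tuple $d$ in $A$, choose a formula of $p$ which fails at
$\tau(a_{j_1},\dots,a_{j_n},d)$. The same formula works for all
$j_1<\dots<j_n$.

Let $A'\subseteq A$ have size $\leq\kappa$ and contain the parameters of all
formulas chosen for tuples $d$ in $A'$. The Skolem hull of
$A'\cup\{a_j\mid j<\lambda\}$ is a model of cardinality $\lambda$ which omits
$p|A'$. This contradicts Proposition \ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Propositions \ref{prop:stable} and \ref{prop:saturated}, every model of
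cardinality $\geq\lambda$ is saturated. If $\kappa<\cc$, so is every model of
cardinality $>\kappa$. Now apply Fact \ref{fact:basic}(4).
\end{proof}

\begin{proof}[Proof of Theorem B, $(1)\Rightarrow(3)$]
By the same two propositions, $T$ fails to be categorical in $\mu>\kappa$
exactly when it has a model of cardinality $\mu$ which is not
$\kappa^+$-saturated. We describe such models by a sentence of
$L_{\kappa^+,\omega}$, treating sorts as unary predicates.

Being a pc model is expressible, by Fact \ref{fact:basic}(1). Add $\kappa$
constants, and a propositional symbol $P_\varphi$ for each positive formula
$\varphi(x)$ over them. The axioms
\[
\bigwedge_{i<n}P_{\varphi_i}\rightarrow\exists x\bigwedge_{i<n}\varphi_i(x),
\qquad
\forall x\bigvee_\varphi\bigl(P_\varphi\wedge\neg\varphi(x)\bigr)
\]
say that the selected formulas are finitely satisfiable and have no common
solution.
\end{proof}

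\section{Theories with Late Categoricity}\label{sec:schemes}

\subsection{Basic Definitions}

All vector spaces are over $\mathbb F_2$. Let $K=\mathbb F_2^\omega$. We call
its elements \textbf{colours} and their coordinates \textbf{digits}. Let $D\leq
K$ consist of the colours with finitely many nonzero digits, and let
$\one=(1,1,\dots)$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Let $K_0\leq K$ consist
of the colours which vanish on the block $[2^k,2^{k+1})$ for $\mathcal U$-almost
all $k$. Then $K/K_0$ is an ultraproduct of finite sets whose sizes tend to
infinity, so $|K/K_0|=\cc$.

\begin{defn}
A \textbf{scheme} $\Sch$ consists of at most $\cc$ \textbf{labels} $s$, each
with an arity $n_s<\omega$, and at most $\cc$ rules. A \textbf{place} over a set
$I$ is a pair $(s,a)$ with $a\in I^{n_s}$. A \textbf{rule} consists of:
\begin{itemize}
\item a finite set $Y$ and distinct places $P_1,\dots,P_l$ over $Y$, where
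$l\geq1$, such that every element of $Y$ occurs in one of the places;
\item finitely many equations in unknowns $\xi_1,\dots,\xi_l$, each of the form
$\xi_i=c$ with $c\in K$ or $\xi_i=\xi_j$ with $i\neq j$, such that every unknown
occurs in one of the equations.
\end{itemize}
We always include a binary label $s_0$ which occurs in no rule.
\end{defn}

\begin{defn}
Let $f$ be a function from the places over $I$ to $K$. We call $f$
\textbf{proper} if there is no rule and injection $\iota:Y\to I$ for which the
values $\xi_i=f(\iota P_i)$ solve the equations of the rule. We call $f$
\textbf{strongly proper} if they never solve them even modulo $K_0$.

A cardinal $\lambda$ is \textbf{(strongly) colourable} if a set of size
$\lambda$ carries a (strongly) proper function.
\end{defn}

Fix a scheme $\Sch$. Our structures attach a torsor to every tuple, a device
familiar from the examples of Hart and Shelah \cite{HS}.

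\begin{defn}
Let $U$ be an infinite vector space. The \textbf{full model} $C_U$ has a sort
$V=U\oplus K$, and for each label $s$ a sort
\[
X_s=\{(P,v)\mid P\text{ is a place over }V\text{ with label }s,\ v\in V\}.
\]
We say that the point $(P,v)$ lies at the place $P$. The colour $\chi(v)$ of a
vector is its $K$-component, and $\chi(P,v)=\chi(v)$. We write $\chi_n$ for the
$n$-th digit of $\chi$.

The language $L_0$ has symbols for:
\begin{itemize}
\item $0$ and $+$ on $V$, and the action $(P,v)+w=(P,v+w)$;
\item the difference $(P,v)-(P',v')$ on each $X_s$, which is $v-v'$ if $P=P'$
and $0$ otherwise;
\item the $n_s$ functions $X_s\to V$ giving the coordinates of the place;
\item on every sort, the relations $x\neq y$, $\chi_n(x)=0$ and $\chi_n(x)=1$.
\end{itemize}
The language $L$ adds the following \textbf{special relations}, for each label
$s$ and each rule $r$. Here $z$ and $v$ range over $V$.
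\begin{itemize}
\item $R_s(z,v,x)$, for $x\in X_s$, says that for every $n$, if $\chi_n(z)=1$
then $\chi_n(v)=\chi_n(x)$.
\item $N_r(z,x_1,\dots,x_l)$ says two things. First, there is an injection
$\iota:Y\to V$ such that each $x_i$ lies at $\iota P_i$. Second, for every $n$,
if the colours $\chi(x_i)$ solve the equations of $r$ in all digits below $2n$,
then $\chi_n(z)=1$.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:special}
Each special relation is an infinite conjunction of quantifier free
$L_0$-formulas. Hence an $L_0$-embedding between substructures of full models is
an $L$-embedding. Also, finitely generated substructures of full models are
finite.
\end{rem}

\begin{defn}
The language $L^*$ adds to $L$ a constant $b_c$ for every $c\in K$. A
\textbf{full $L^*$-model} is an expansion of some $C_U$ in which $b_c$ has
colour $c$ and lies at a place $(s_0,(a_c,a_c))$, where the $a_c$ are linearly
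independent elements of $U$.
\end{defn}

\subsection{Full Models}

\begin{lem}\label{lem:extend}
Let $A\subseteq B$ be finite substructures of $C_{U'}$. Every embedding
$e:A\to C_U$ extends to an embedding of $B$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_j$ be a basis of $V(B)$ over $V(A)$. Choose $u_1,\dots,u_j\in
U$ independent over the $U$-components of $e(V(A))$, and put
$e(v_i)=u_i+\chi(v_i)$. This extends $e$ to an injective colour preserving
linear map on $V(B)$.

For each place $P$ at which $B$ has a point, choose such a point $x$, in $A$ if
possible. If $x\notin A$, let $e(x)$ be any point of colour $\chi(x)$ at the
place $eP$. Put $e(x+v)=e(x)+e(v)$ for $v\in V(B)$. Since $A$ and $B$ are closed
under differences, this defines an $L_0$-embedding of all of $B$ which extends
the given one.
\end{proof}

\begin{prop}\label{prop:full}
The full models share an hu theory $T_\Sch$, whose pc models are the structures
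which immerse into a full model. The same holds for the full $L^*$-models, with
a theory $T_\Sch^*$. Both theories are irreducible, unbounded, Robinson and
Hausdorff.
\end{prop}

\begin{proof}
By Lemma \ref{lem:extend}, tuples in full models with the same quantifier free
$L_0$-type satisfy the same positive formulas. The negation of an atomic
$L_0$-formula is equivalent to an atomic one, so homomorphisms between full
models preserve quantifier free $L_0$-types. It follows that the full models
have a common hu theory and that all homomorphisms between them are immersions.
This also holds in $L^*$, since the quantifier free type of the constants is
prescribed.

Let $E$ be an ultrapower of a full model. The digit predicates define colours in
$E$. The map $\chi:V(E)\to K$ is linear and onto, so $V(E)\cong U'\oplus K$ with
$U'=\ker\chi$. The points at any place over $V(E)$ form a torsor for $V(E)$, and
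$\chi(x+v)=\chi(x)+\chi(v)$. So each place has a point of colour $0$. Taking
these points as origins gives an $L_0$-isomorphism $E\to C_{U'}$.

In $E$, each special relation still implies every one of its defining clauses.
Hence this bijection is an $L$-homomorphism. If there are constants, their
images make $C_{U'}$ a full $L^*$-model. So Lemma \ref{lem:recognize} applies.

The first paragraph shows that the theories are Robinson. It also shows that two
distinct types differ on an atomic formula whose negation is atomic, so the
theories are Hausdorff.
\end{proof}

From now on we regard pc models as immersed substructures of full models.

\begin{lem}\label{lem:dichotomy}
Let $M$ be a pc model of $T_\Sch$ or $T^*_\Sch$ of cardinality $\lambda>\cc$.
\begin{enumerate}
\item If no vector of $M$ has colour $\one$, then $\lambda$ is colourable.
\item If some vector of $M$ has colour $\one$, then $M$ is determined up to
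isomorphism by $\lambda$ and the subspace $\Lambda=\chi(V(M))$ of $K$. In the
case of $T^*_\Sch$ we have $\Lambda=K$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $M$ is immersed, it has a point at every place over $V(M)$. Its points at
that place form a torsor for $V(M)$. In particular $|V(M)|=\lambda$.

(1) Choose a point of $M$ at each place $P$ over $V(M)$, and let $f(P)$ be its
colour. Assume that $f$ is not proper, as witnessed by a rule $r$ and chosen
points $x_1,\dots,x_l$. In the full model, $N_r(z,x_1,\dots,x_l)$ holds exactly
when $\chi(z)=\one$. This positive formula has a solution there, so it has one
in $M$, a contradiction.

(2) Let $z\in V(M)$ have colour $\one$. For a point $x\in X_s(M)$, the formula
$R_s(z,v,x)$ says that $\chi(v)=\chi(x)$, and it has a solution $v\in M$. Thus
$\chi(x)\in\Lambda$, and $x+v$ is a point of colour $0$ at the same place.

Write $V(M)\cong U\oplus\Lambda$, where $U$ is the kernel of $\chi$ on $V(M)$.
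Then $\dim U=\lambda$. Taking a point of colour $0$ as the origin at each place,
we see that $\lambda$ and $\Lambda$ determine the $L_0$-structure of $M$. By
Remark \ref{rem:special}, they determine its $L$-structure.

In the case of $T^*_\Sch$, taking $x=b_c$ shows that $\Lambda=K$. We may use
$b_c+c$ as the origin at the place of $b_c$. The constants are then determined
by the independent family $(a_c)_{c\in K}$ in $U$. Since $\dim U>\cc$, this
family is unique up to an automorphism of $U$.
\end{proof}

\subsection{Omitting the Colour $\one$}

\begin{defn}
Let $U$ be an infinite vector space and $V_0=U\oplus D$. Let $f$ be a function
from the places over $V_0$ to $K$. We define $M_f$ to be the substructure of
$C_U$ consisting of $V_0$ and all points $(P,v)$ such that $P$ is a place over
$V_0$ and $v\in f(P)+V_0$.
\end{defn}

No vector of $M_f$ has colour $\one$. The following is the main step of the
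construction.

\begin{thm}\label{thm:thin}
If $f$ is strongly proper, then $M_f$ is immersed in $C_U$. Hence it is a pc
model of $T_\Sch$.
\end{thm}

\begin{proof}
We use finite retractions, as in \cite[Lemma 2.37]{Seg}. Fix a finite
substructure $B\subseteq C_U$ and finitely many relation symbols. It is enough
to find a map $h:B\to M_f$ which fixes $B\cap M_f$, commutes with the functions,
and preserves the chosen relations. Indeed, such maps move the witnesses of any
positive formula over $M_f$ into $M_f$.

Call a place of a point of $B$ \textbf{old} if it is a place over $V_0$, and
\textbf{new} otherwise. By an \textbf{instance} we mean a true statement
$N_r(z,x_1,\dots,x_l)$ about elements of $B$, where $N_r$ is one of the chosen
symbols. There are finitely many instances. Call an instance \textbf{exact} if
the colours $\chi(x_i)$ solve the equations of $r$.

For $m=2^k$, let $t:V\to V_0$ be the linear map which is the identity on $U$ and
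replaces all digits from the $m$-th onwards by $0$. We choose $k$ so that:
\begin{enumerate}
\item[(a)] $t$ is injective on $V(B)$. It fixes $V(B)\cap V_0$, and it fixes
$v-f(P)$ for every point $(P,v)\in B\cap M_f$.
\item[(b)] The chosen digit predicates concern digits below $m$. In each
instance which is not exact, some equation fails at a digit below $m$.
\item[(c)] There are fewer than $2^m$ instances.
\item[(d)] In each instance whose places $Q_1,\dots,Q_l$ are all old, the values
$f(Q_i)$ fail some equation at a digit in $[m,2m)$.
\end{enumerate}
Conditions (a)--(c) hold for all large $k$. In the situation of (d), the
injection $\iota$ takes its values in $V_0$, because every element of $Y$ occurs
in a place. Since $f$ is strongly proper, the values $f(Q_i)$ fail some equation
modulo $K_0$. So (d) holds for $\mathcal U$-almost all $k$, and a suitable $k$
exists.

For each place $P$ of a point of $B$, put
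\[
w_P=f(tP)-t\bigl(f(tP)\bigr)+d_P.
\]
Here $d_P=0$ if $P$ is old. If $P$ is new, $d_P$ is a colour supported on
$[m,2m)$ which we choose below. Note that $w_P$ vanishes below $m$ and belongs
to $f(tP)+D$. Define
\[
h(v)=t(v),\qquad h(P,v)=\bigl(tP,\ t(v)+w_P\bigr).
\]
Then $h$ maps $B$ into $M_f$. By (a), it is injective, commutes with the
functions, and fixes $B\cap M_f$. It changes no digit below $m$, so it preserves
the chosen digit predicates. The colour of $h(z)$ vanishes from the $m$-th digit
onwards for every vector $z$, so $h$ also preserves every $R_s$.

It remains to treat an instance $N_r(z,x_1,\dots,x_l)$. The condition on places
is preserved because $t$ is injective on $V(B)$. We check the condition on
digits.

Assume first that the instance is not exact, and let $j<m$ be the first digit at
which an equation fails. This is also the first failure for the points $h(x_i)$.
So in both cases the condition asks that the $n$-th digit of the first argument
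be $1$ whenever $2n\leq j$. These digits of $z$ are unchanged by $h$.

Assume now that the instance is exact. Then $\chi(z)=\one$, so $\chi_n(h(z))=1$
for all $n<m$. It therefore suffices that the colours of the $h(x_i)$ fail some
equation in $[m,2m)$, since the clauses with $n\geq m$ then hold vacuously. On
this block, the colour of $h(x_i)$ agrees with $w_{Q_i}$, where $Q_i$ is the
place of $x_i$.

If all the $Q_i$ are old, then $w_{Q_i}$ agrees with $f(Q_i)$ on the block, and
we are done by (d). Otherwise some $Q_i$ is new, and $\xi_i$ occurs in some
equation. Choose the colours $d_P$ for new $P$ independently and uniformly at
random. The other side of that equation is either a constant or an unknown
belonging to a different place. So the equation holds throughout the block with
probability $2^{-m}$. By (c), some choice of the $d_P$ works for all instances
at once.
\end{proof}

\begin{prop}\label{prop:spectrum}
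We have $|T_\Sch^*|=\cc$. If $\lambda>\cc$ is not colourable, then $T^*_\Sch$ is
categorical in $\lambda$. If $\lambda\geq\cc$ is strongly colourable, it is not.
\end{prop}

\begin{proof}
The first implication is Lemma \ref{lem:dichotomy}. For the second, take $U$ of
dimension $\lambda$, independent vectors $(a_c)_{c\in K}$ in $U$, and a strongly
proper $f$ over $U\oplus D$. Let $P_c=(s_0,(a_c,a_c))$. Since $s_0$ occurs in no
rule, we may assume that $f(P_c)=c$. Interpret $b_c$ as $(P_c,c)$. By Theorem
\ref{thm:thin}, both $M_f$ and $C_U$ are pc models of $T^*_\Sch$ of cardinality
$\lambda$. Only the second has a vector of colour $\one$.
\end{proof}

\subsection{Examples}

\subsubsection{Shift Graphs}

For $n\geq1$, let $\Sch_n$ have one $n$-ary label $s$ besides $s_0$, and one
rule. The rule has $Y=\{y_0,\dots,y_n\}$, the places $(s,(y_0,\dots,y_{n-1}))$
and $(s,(y_1,\dots,y_n))$, and the equation $\xi_1=\xi_2$. The next lemma is the
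computation of the chromatic numbers of shift graphs by Erd\H os and Hajnal
\cite{EH}.

\begin{lem}\label{lem:shift}
For $\Sch_n$, every $\lambda\leq\beth_n$ is strongly colourable, and no
$\lambda>\beth_n$ is colourable.
\end{lem}

\begin{proof}
Note that $\beth_n=\beth_{n-1}(\cc)$. The second statement follows from the
Erd\H os--Rado theorem $\beth_{n-1}(\cc)^+\to(\cc^+)^n_\cc$ \cite{ER}, applied
to increasing tuples.

For the first, we show by induction on $n$ that if $\mu$ is infinite and
$|I|\leq\beth_{n-1}(\mu)$, there is a function $g$ from the injective $n$-tuples
of $I$ to $\mu$ such that
\[
g(a_0,\dots,a_{n-1})\neq g(a_1,\dots,a_n)
\quad\text{for all distinct }a_0,\dots,a_n.
\]
For $n=1$ take an injection. To pass from $n$ to $n+1$, take such a $g$ with
values in $\{0,1\}^\mu$. Assign to $(a_0,\dots,a_n)$ the first coordinate at
which $g(a_0,\dots,a_{n-1})$ and $g(a_1,\dots,a_n)$ differ, together with the
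value of the former at that coordinate. If $(a_0,\dots,a_n)$ and
$(a_1,\dots,a_{n+1})$ receive the same coordinate, they receive opposite values.

Finally take $\mu=\cc$, and replace the values of $g$ by representatives of
distinct cosets of $K_0$. Any extension to the remaining places is strongly
proper.
\end{proof}

\begin{prop}\label{prop:shift}
Let $n\geq1$.
\begin{enumerate}
\item $T^*_{\Sch_n}$ is categorical in $\lambda\geq\cc$ if and only if
$\lambda>\beth_n$.
\item $T_{\Sch_n}$ is countable. It has $2^\lambda$ pc models of cardinality
$\lambda$ for $\aleph_0\leq\lambda\leq\beth_n$, and at most $\beth_2$ for
$\lambda>\beth_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows from Proposition \ref{prop:spectrum} and Lemma \ref{lem:shift}.

(2) For $\lambda>\beth_n$, Lemma \ref{lem:dichotomy} shows that a pc model of
cardinality $\lambda$ is determined by a subspace of $K$. There are at most
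$2^\cc=\beth_2$ of these.

For $\aleph_0\leq\lambda\leq\beth_n$, take $U$ of dimension $\lambda$ and a
strongly proper $f$ over $V_0=U\oplus D$. Given a binary relation $E$ on $V_0$,
redefine $f(s_0,(a,b))$ to be $0$ if $E(a,b)$ holds and $\one$ otherwise. Then
$M_f$ is a pc model of cardinality $\lambda$. It has a point of colour $0$ at
$(s_0,(a,b))$ exactly when $E(a,b)$ holds, so it determines $(V_0,E)$ up to
isomorphism. There are $2^\lambda$ non-isomorphic binary relations on a set of
size $\lambda$.
\end{proof}

\subsubsection{Infinitary Sentences}

\begin{lem}\label{lem:sentence}
For every sentence $\psi$ of $L_{\cc^+,\omega}$ there is a scheme for which the
following are equivalent, for all $\lambda\geq\cc$: $\lambda$ is colourable;
$\lambda$ is strongly colourable; $\psi$ has a model of cardinality $\lambda$.
\end{lem}

\begin{proof}
As in \cite{Cha}, add a relation symbol for every subformula of $\psi$, and add
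Skolem functions. The models of $\psi$ become the reducts of the models of at
most $\cc$ axioms of the form
\[
\forall x\bigvee_{q\in K/K_0}\delta_q(x),
\]
where $x$ is a finite tuple and each $\delta_q$ is a first order quantifier free
formula. We allow repetitions among the $\delta_q$. The new language has size at
most $\cc$.

Introduce an $n$-ary label $s$ for every pair consisting of an axiom and a tuple
of terms $\tau(y_1,\dots,y_n)$ which can be substituted for its variables. To a
place $P=(s,a)$ over a set $I$ and a colour $c$, attach the sentence
\[
[P,c]=\delta_{c+K_0}(\tau(a)),
\]
in which the elements of $I$ are treated as constants. Take as rules all those
with $Y\subseteq\omega$ and equations $\xi_1=c_1,\dots,\xi_l=c_l$ for which the
sentences $[P_i,c_i]$ are jointly inconsistent with the elements of $Y$ being
distinct. There are at most $\cc$ rules. Since $[P,c]$ depends only on the coset
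of $c$, every proper function is strongly proper.

Given a model of the axioms with universe $I$, choose $f(P)$ so that $[P,f(P)]$
is true, with arbitrary values for the label $s_0$. Then $f$ is proper.

Conversely, let $f$ be proper over a set $I$ of size $\lambda$. By compactness,
the sentences $[P,f(P)]$ have a model in which the elements of $I$ are distinct.
The substructure generated by $I$ has cardinality $\lambda$. Each of its tuples
has the form $\tau(a)$ with $a$ in $I$, so it satisfies all the axioms.
\end{proof}

\begin{proof}[Proof of Theorem B]
We proved $(1)\Rightarrow(3)$ in Section \ref{sec:transfer}, and
$(2)\Rightarrow(1)$ is trivial. For $(3)\Rightarrow(2)$, let $\Sch$ be the
scheme of Lemma \ref{lem:sentence}. By Propositions \ref{prop:full} and
\ref{prop:spectrum}, the theory $T^*_\Sch$ is as required.
\end{proof}

\begin{rem}
Adding redundant symbols gives counterexamples to Shelah's theorem in every size
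of language from $\cc$ up to, but excluding, the Hanf number of
$L_{\cc^+,\omega}$. We do not know whether there is a counterexample in every
size $\kappa\geq\cc$.
\end{rem}

\appendix
\section{Existentially Closed Models}

The special relations are the only atomic formulas of our theories whose
negations need not be positive. Here we remove them from the language, by making
them existentially definable.

\begin{defn}
For an $L$-structure or $L^*$-structure $M$, let $M^+$ be obtained as follows.
Replace each special relation by a new sort, whose elements are the tuples
satisfying that relation. Add the functions which send such a tuple to its
coordinates.
\end{defn}

\begin{prop}\label{prop:ec}
Let $T$ be $T_\Sch$ or $T^*_\Sch$. The structures $C^+$, for $C$ a full model in
the language of $T$, share a universal theory $T^+$. Up to isomorphism, the ec
models of $T^+$ are the structures $M^+$ with $M$ a pc model of $T$.
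\end{prop}

\begin{proof}
Let $M$ range over substructures of full models. Existential formulas about
$M^+$ translate uniformly into positive formulas about $M$. Indeed, a variable
of a new sort becomes a tuple of variables satisfying a special relation, and
all atomic and negated atomic formulas become positive. Conversely, a special
relation is existentially definable in $M^+$, so positive formulas translate
into existential ones. Thus $M$ is immersed in a full model $C$ exactly when
$M^+$ is existentially closed in $C^+$.

By Proposition \ref{prop:full}, the structures $C^+$ therefore have the same
universal theory $T^+$. An embedding between two of them is induced by a
homomorphism of full models, so it is existentially closed.

A model of $T^+$ embeds into $E^+$ for some ultrapower $E$ of a full model. The
proof of Proposition \ref{prop:full} gives a homomorphism from $E$ to a full
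model $C$ which is an $L_0$-isomorphism. It induces an embedding $E^+\to C^+$.
So every model of $T^+$ embeds into some $C^+$.

As in Lemma \ref{lem:recognize}, it follows that the ec models of $T^+$ are the
existentially closed substructures of the structures $C^+$. Such a substructure
contains an element of a new sort as soon as it contains its coordinates. Hence
it has the form $M^+$, with $M$ immersed in $C$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $T_n=(T_{\Sch_n})^+$ and $T_n^*=(T^*_{\Sch_n})^+$. Each is the universal
theory of a structure, so it has joint embedding. The passage from $M$ to $M^+$
preserves cardinality, and $M\cong N$ if and only if $M^+\cong N^+$. So
Propositions \ref{prop:shift} and \ref{prop:ec} give the stated numbers of ec
models.

The scheme $\Sch_n$ has two labels and one rule, so these theories have six
sorts. To make them one-sorted, replace the sorts by six unary predicates which
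partition the universe, and give each function the value $0$ outside its
intended domain.
\end{proof}

\end{document}
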